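\documentclass[10pt,onecolumn,a4paper]{IEEEtran}
\usepackage{amsmath,amssymb,cite}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newenvironment{proof}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}}

\newcommand{\bP}{\mathbf{P}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\m}{\mathcal}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{The Entropy Rate of Binary Hidden Markov Processes\\ Has No Closed Form}
\author{Claude}
\date{Autonomous unpublished manuscript}
\parskip 3pt
\maketitle

\begin{abstract}
A symmetric binary Markov process with transition probability $q$ is observed through a binary symmetric channel with crossover probability $\alpha$. We prove that for every $0<q<\tfrac12$ the entropy rate of the output, as a function of $\alpha$, satisfies no algebraic differential equation. It therefore has no finite expression in elementary, hypergeometric, elliptic or modular functions and their antiderivatives, and no single-letter characterization. The proof also gives the exact radius of convergence of the high-SNR expansion. A second argument excludes algebraic partial differential equations in $(\alpha,q)$. It applies to nonsymmetric processes as well, including those obeying the $(1,\infty)$-RLL constraint.
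\end{abstract}

\section{Introduction}

Fix $0<q<\tfrac12$ and $0<\alpha<\tfrac12$. Starting from a fair bit $X_1$, define
\begin{align}
X_n=X_{n-1}\oplus W_n,\qquad Y_n=X_n\oplus Z_n,\nonumber
\end{align}
where $W_n\sim\mathrm{Bernoulli}(q)$, $Z_n\sim\mathrm{Bernoulli}(\alpha)$, and $X_1$ and all the $W_n,Z_n$ are independent. We study
\begin{align}
\bar H(Y)\triangleq\lim_{n\to\infty}H(Y_{n+1}|Y_1,\ldots,Y_n),\nonumber
\end{align}
measured in nats.

In 1957 Blackwell~\cite{blackwell} wrote the entropy rate of a hidden Markov process as an integral against the stationary law of the filter, and suggested that its dependence on the parameters is intrinsically complicated. Whether it has an explicit form has remained open even for the process above. There are convergent approximations~\cite{birch,allahverdyan}, and there are asymptotics for high SNR~\cite{jss,zkd,zdka}, low SNR~\cite{ow,pfister} and rare transitions~\cite{pq}. Han and Marcus~\cite{hm} proved analyticity. Ordentlich~\cite{ordentlich}, whose statement of the problem is our starting point, obtained explicit lower bounds from Samorodnitsky's strengthening of Mrs.\ Gerber's Lemma~\cite{samorodnitsky}. We know of no earlier result that excludes an exact formula.

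A function $f$ is \emph{differentially algebraic} if
\begin{align}
P\big(\alpha,f(\alpha),f'(\alpha),\ldots,f^{(r)}(\alpha)\big)=0\nonumber
\end{align}
for some $r$ and some nonzero complex polynomial $P$. This class contains the algebraic functions, $\exp$ and $\log$. It contains the polylogarithms and the Bessel, hypergeometric, elliptic and modular functions, with their parameters held fixed. It is closed under arithmetic operations, composition, inversion, differentiation and indefinite integration; see~\cite{rubel}. In particular it contains every finite expression in the binary entropy function, its inverse and binary convolution. This is the sense in which we use the term \emph{closed form}.

Our main result, Theorem~\ref{thm:main}, is that \emph{for every $0<q<\tfrac12$, the function $\alpha\mapsto\bar H(Y)$ is not differentially algebraic on any interval.} We deduce that $\bar H(Y)$ is not the value of any optimization of entropies over finitely many auxiliary random variables with bounded alphabets (Corollary~\ref{cor:single}). We also show that its Taylor series at $\alpha=0$ has radius of convergence exactly
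\begin{align}
\alpha^*\triangleq\frac12\left(\frac{1-q}{\sqrt{1-2q}}-1\right)\label{eq:radius}
\end{align}
(Theorem~\ref{thm:radius}). This radius was estimated numerically in~\cite{zkd} and bounded from below in~\cite{hm}. Finally, Theorem~\ref{thm:pde} excludes algebraic partial differential equations, for symmetric and nonsymmetric families. These results concern $\bar H(Y)$ as a function. They say nothing about the arithmetic nature of a single value, and do not exclude infinite series.

The proof continues $\bar H(Y)$ analytically toward $\alpha=-\alpha^*$. The probabilities of output sequences with long alternating runs have zeros that accumulate at this point, in clusters separated by gaps. Inside the $j$th gap, two branches of a finite-block conditional entropy both nearly solve any equation that $\bar H(Y)$ solves. Their difference is explicit, and no fixed equation can accommodate these differences for all $j$.

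Singularities caused by long runs are known in the theory of disordered chains as Lifshitz singularities. Their fine structure for binary disorder was described by Nieuwenhuizen and Luck~\cite{nl}, and that picture guides our choice of coordinates. The argument of Section~\ref{sec:nonsym} combines Hurwitz's recursion for Taylor coefficients~\cite{hurwitz} with the idea of Guttmann and Enting~\cite{ge} that poles at roots of unity of growing order obstruct solvability.

\section{Preliminaries}

We use the following case of the analyticity theorem.

\begin{theorem}[{\cite[Theorem 1.1]{hm}}]\label{thm:hm}
If the transition matrix of a finite Markov chain is strictly positive and depends analytically on real parameters, then the entropy rate of any fixed function of the chain is real analytic in these parameters.
\end{theorem}

Apply this to the chain $(X_{2n},Y_{2n-1},Y_{2n})$. It follows that $\bar H(Y)$ is jointly analytic in $\alpha\in(0,1)$ and the transition matrix $\bP$ of $\{X_n\}$, as long as $\bP^2$ is strictly positive.

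For a word $w=w_1\cdots w_n\in\{+,-\}^n$, let $p(w)$ be the probability that $(-1)^{Y_i+Y_{i+1}}=w_i$ for all $i\le n$. Set
\begin{align}
\theta\triangleq1-2q,\qquad \kappa\triangleq q/2,\qquad g\triangleq-\theta\alpha(1-\alpha).\nonumber
\end{align}

\begin{proposition}
Let $p_i=p(w_1\cdots w_i)$, with $p_0=1$ and $p_{-1}=2$. Then
\begin{align}
p_i=\begin{cases}q\,p_{i-1}-g\,p_{i-2}&w_i=-,\\ (1-q)\,p_{i-1}+g\,p_{i-2}&w_i=+.\end{cases}\label{eq:rec}
\end{align}
\end{proposition}

\begin{proof}
Fix an output sequence $y$ with sign word $w$. By symmetry, $\rho=p_{i-1}/p_{i-2}$ is the probability of $y_i$ given $y_1,\ldots,y_{i-1}$. If $t$ is the probability of $X_i\ne y_i$ under the same conditioning, then $\rho=1-\alpha-(1-2\alpha)t$. Observing $y_i$ changes $t$ to $\alpha t/\rho$. Hence $Y_{i+1}\neq y_i$ has conditional probability $\alpha+(1-2\alpha)(q+\theta\alpha t/\rho)=q-g/\rho$.
\end{proof}

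Thus $p(w)$ is a polynomial in $g$, and we now let $g$ be complex. The relations $\sum_\sigma p(\sigma w)=\sum_\sigma p(w\sigma)=p(w)$ remain valid. Given a choice of $\log p(w)$ for each word, define
\begin{align}
H_n\triangleq-\sum_{|w|=n}p(w)\log p(w)+\sum_{|w|=n-1}p(w)\log p(w).\label{eq:Hn}
\end{align}
For $0<\alpha<\frac12$ and real logarithms, $H_n=H(Y_{n+1}|Y_1,\ldots,Y_n)$. For $n\ge2$ we have $I_n\triangleq H_{n-1}-H_n=\sum_{|w|=n-2}I(w)$, where
\begin{align}
I(w)\triangleq\sum_{\sigma,\sigma'}p(\sigma w\sigma')\big[\log p(\sigma w\sigma')+\log p(w)-\log p(\sigma w)-\log p(w\sigma')\big].\label{eq:Iw}
\end{align}
The bracket is a logarithm of $1+\varepsilon$, with
\begin{align}
\varepsilon\triangleq\frac{\Delta}{p(\sigma w)p(w\sigma')},\qquad
\Delta\triangleq p(\sigma w\sigma')p(w)-p(\sigma w)p(w\sigma')=\pm(2p(\sigma)-1)g^{n-1}.\label{eq:Delta}
\end{align}
The last equality holds because each step of~\eqref{eq:rec} multiplies the determinant of two solutions by $\pm g$. Now $\sum_{\sigma'}\Delta=0$, and $|(1+\varepsilon)\log(1+\varepsilon)-\varepsilon|\le|\varepsilon|^2$ for $|\varepsilon|<1$. So if all four values of $|\varepsilon|$ are at most $\frac12$ and the brackets are principal logarithms, then
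\begin{align}
|I(w)|\le\sum_{\sigma,\sigma'}\frac{|\Delta|^2}{|p(w)p(\sigma w)p(w\sigma')|}.\label{eq:second}
\end{align}

\begin{proposition}\label{prop:disc}
For $|g|\le\kappa^2$ we have $|p(w)|\ge\kappa^{|w|}$, and $p(w)>0$ if $g$ is also real. With the logarithms that are real for real $g$, the functions $H_n$ converge locally uniformly in $|g|<\kappa^2$ to a holomorphic function $H$.
\end{proposition}

\begin{proof}
As in Worpitzky's theorem on continued fractions, induction in~\eqref{eq:rec} shows that $p_i/p_{i-1}$ is within $\kappa$ of $q$ or of $1-q$ for all $i\geq1$. This gives the first sentence. On a smaller disc, \eqref{eq:Delta} then shows that $\varepsilon\to0$ uniformly as $n\to\infty$. By~\eqref{eq:second}, $I_n=O(2^n\kappa^{4n}\kappa^{-3n})=O(q^n)$ there.
\end{proof}

For small $\alpha>0$ the function $H$ equals $\bar H(Y)$, so it is an analytic continuation of the entropy rate.

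\section{Main Result}

We examine $H$ near $g=\kappa^2$ in the coordinates $\phi$ and $\Omega$ defined by
\begin{align}
g=s^2,\qquad s=\frac{\kappa}{\cos\phi},\qquad \Omega=\frac{\pi}{\phi},\nonumber
\end{align}
and write $D\triangleq\phi\,\frac{d}{d\phi}$. Let
\begin{align}
\tau\triangleq\frac{q}{2(1-q)}<\frac12,\qquad \eta\triangleq\min\left\{\frac1{100},\frac{1-2\tau}{10}\right\}.\nonumber
\end{align}
We always assume $|\Omega|>L$, where $L\ge100$ is any constant that is large enough in terms of $q$. Positive constants $C,c$ may change from line to line. They never depend on the word, on $\phi$, or on the integers $n,j,K$ below. Those used in choosing $L$ depend only on $q$.

\subsection{A product formula}

Every word of length $n$ can be written uniquely as
\begin{align}
w=(-)^{m_1-1}+(-)^{m_2-1}+\cdots+(-)^{m_k-1},\qquad m_l\ge1,\quad \sum_l m_l=n+1,\nonumber
\end{align}
where each $+$ is a letter. We call $m_1,\ldots,m_k$ its \emph{blocks}. An integer $m\ge1$ is \emph{resonant} at $\Omega$ if $|m-t\Omega|<L$ for some integer $t\ne0$. Put
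\begin{align}
d(z)\triangleq\dist(z,\Omega\mathbb Z),\qquad \m B\triangleq\{b\in\mathbb C:\dist(b,[0,\tau])\le\eta\},\qquad b_0\triangleq\frac{\arctan(2\tau\tan\phi)}{2\phi}.\nonumber
\end{align}
Then $b_0=\tau+O(\phi^2)\in\m B$, and $d(m)\ge1$ for nonresonant $m$.

\begin{proposition}\label{prop:product}
Suppose that all blocks of $w$, except possibly $m_i$, are nonresonant. Then
\begin{align}
p(w)=2s^{n+1}\,\frac{\sin\big((m_i+b'+b'')\phi\big)}{\sin(2b_0\phi)}\prod_{l\ne i}\mu_l,\label{eq:product}
\end{align}
where $b',b''\in\m B$ and $\frac54d(m_l)\le|\mu_l|\le Cm_le^{m_l|\phi|}$. The quantities $b',b'',\mu_l$ are holomorphic in $\Omega$ on any open set where the assumption holds.
\end{proposition}

\begin{proof}
On $\mathbb C^2$ let $[x,y]=x_1y_2+x_2y_1$ and $\be(z)=(\sin z\phi,\cos z\phi)$, so that $[\be(z),\be(z')]=\sin((z+z')\phi)$. Let $A$ be the rotation with $A\be(z)=\be(z+1)$, and let $R(x_1,x_2)=(\xi x_2,x_1/\xi)$ with $\xi=\tan b_0\phi$. Both maps are symmetric for $[\cdot,\cdot]$. With $\be_0=\be(b_0)$, direct calculation gives
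\begin{align}
R\be_0=\be_0,\qquad x+Rx=2\frac{[\be_0,x]}{[\be_0,\be_0]}\be_0,\qquad 2s[\be_0,A\be_0]=[\be_0,\be_0].\label{eq:ident}
\end{align}
We claim that
\begin{align}
p(w)=\frac{2s^{n+1}}{[\be_0,\be_0]}\,[\be_0,A^{m_k}R\cdots RA^{m_1}\be_0].\label{eq:matrix}
\end{align}
The vector on the right is obtained from $\be_0$ (index $-1$) and $A\be_0$ (index $0$) by applying $A$ for each $-$ and $AR$ for each $+$. The values at indices $-1$ and $0$ are $2$ and $1$. The first line of~\eqref{eq:rec} follows from $A+A^{-1}=2\cos\phi$ and $[\be_0,Rx]=[\be_0,x]$. The second follows from the first, since $s[\be_0,A(x+Rx)]=[\be_0,x]$ by~\eqref{eq:ident}. This proves~\eqref{eq:matrix}.

Now let $m$ be nonresonant, $b\in\m B$ and $z=m+b$. Then $RA^m\be(b)=\mu\,\be(\tilde b)$, where
\begin{align}
\tilde b=\frac{\arctan(\xi^2\cot z\phi)}{\phi},\qquad \mu=\frac{\sin z\phi}{\xi\cos\tilde b\phi}.\label{eq:step}
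\end{align}
We have $|z|\ge0.99m$, and $|z-t\Omega|\ge0.99|m-t\Omega|$ for $t\ne0$. Hence $d(z)\ge0.99\,d(m)$. Choose $t$ so that $z'=z-t\Omega$ has modulus $d(z)$. Then $u=z'\phi$ lies in the strip $|\re u|\le\pi/2$, where $|\sin u|\ge\frac2\pi|u|$ and $\cot u-1/u$ is bounded. Therefore
\begin{align}
\tilde b=\tau^2/z'+O(|\phi|).\nonumber
\end{align}
If $t\ne0$, the main term is $O(1/L)$. If $t=0$, it is within $\eta/3$ of $\tau^2/(m+b^*)\in[0,\tau]$, where $b^*$ is the point of $[0,\tau]$ nearest to $b$. In both cases $\tilde b\in\m B$. Moreover,
\begin{align}
|\mu|\ge\frac{2}{\pi\tau}\,0.99\,d(m)\big(1-O(|\phi|^2)\big)\ge\frac54d(m),\nonumber
\end{align}
because $0.99\cdot4/\pi>1.26$. The upper bound on $|\mu|$ follows from $|\sin u|\le|u|e^{|u|}$. To obtain~\eqref{eq:product}, move the factors to the left of $A^{m_i}$ in~\eqref{eq:matrix} to the first argument of the form, and apply~\eqref{eq:step} repeatedly in both arguments.
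\end{proof}

\subsection{Continuation into the gaps}

For $n\geq 0$ and a large integer $j$, put $\Omega_j\triangleq j+\tau+\frac12$ and
\begin{align}
V_n&\triangleq\{|\im\Omega|>L\}\cup\{|\Omega|>n+1+L\}\cup\{\infty\},\nonumber\\
S_j&\triangleq\{|\re\Omega-\Omega_j|<2\eta,\ |\im\Omega|<4L\}.\nonumber
\end{align}
Let $V_n'$ be $V_n$ with $2L$ in place of $L$, and let $S_j'\triangleq\{|\re\Omega-\Omega_j|\le\eta,\ |\im\Omega|\le3L\}$. The rectangle $S_j$ crosses the real axis through the $j$th gap.

\begin{proposition}\label{prop:words}
On $V_n$, and on $S_j$ if $n\le3j/2$, a word of length $n$ with $k$ blocks satisfies
\begin{align}
c\,(5/4)^k|s|^n\le|p(w)|\le\big(C(n+1)\big)^k|s|^ne^{n|\phi|}.\label{eq:twosided}
\end{align}
On the same sets,
\begin{align}
\sum_{|w|=n}|p(w)|^{-3}\le C|s|^{-3n}.\label{eq:cubes}
\end{align}
\end{proposition}

\begin{proof}
By continuity we may assume $\Omega\ne\infty$. On $V_n$ no block is resonant. On $S_j$ a resonant block exceeds $j-L>(n+1)/2$. So~\eqref{eq:product} applies with $m_i$ a longest block.

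We check that $z=m_i+b'+b''$ has $d(z)\ge\eta$. Always $|z|\ge1-2\eta$. On $V_n$, the nonzero multiples of $\Omega$ are at distance at least $L-2$ from $z$. On $S_j$, the only nonzero multiple that can be close to $z$ is $\Omega$. Since
\begin{align}
|b'+b''-\tau|\le\tau+2\eta\label{eq:offset}
\end{align}
and $|m_i+\tau-\Omega_j|\ge\frac12$, we have $|\re(z-\Omega)|\ge\frac12-\tau-4\eta\ge\eta$. It follows that
\begin{align}
|p(w)|\ge c|s|^n\prod_{l\ne i}\tfrac54d(m_l).\label{eq:lower}
\end{align}
Together with the upper bounds on $|\mu_l|$ and on the sine, this gives~\eqref{eq:twosided}.

Next, summing over the nonresonant $m\le n+1$,
\begin{align}
\sum_m d(m)^{-3}\le\sum_{m\ge1}m^{-3}+O(L^{-2})<1.3.\nonumber
\end{align}
To see this, group the $m$ by their nearest multiple $t\Omega$. If $|\im\Omega|>L$, each $t\ne0$ contributes $O(|tL|^{-2})$. Otherwise $|\Omega|>(n+1)/2$, so only $|t|<4$ occur, and each $t\neq0$ contributes $O(L^{-2})$. A word of length $n$ is determined by the two lists of blocks on either side of $m_i$. As $(4/5)^3\cdot1.3<0.7$, the bound~\eqref{eq:lower} shows that the sum in~\eqref{eq:cubes} is at most $C|s|^{-3n}(\sum_{k\ge0}0.7^k)^2$.
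\end{proof}

In the coordinate $\phi$, the set $V_n$ is star-shaped about $0$. For $|w|\le n$ we therefore have a holomorphic branch of $\log p(w)$ on $V_n$ that is real at $\phi=0$. It is even in $\phi$. For imaginary $\phi\neq0$ we have $0<g<\kappa^2$, and the branch agrees with the one in Proposition~\ref{prop:disc}. These branches define $H_n$ and $I_n$ on $V_n$.

For $n\le3j/2$, let $\log^+p(w)$ be the continuation of this branch to all of $S_j$ from the part $\im\Omega>L$, and let $\log^-p(w)$ be its continuation from the part $\im\Omega<-L$. These define $H_n^\pm$ and $I_n^\pm$ on $S_j$. If $S_j\subset V_n$, then $H_n^\pm=H_n$.

\begin{proposition}\label{prop:tails}
For each fixed $r\ge0$ and all $n\ge2$,
\begin{align}
|D^rI_n|&\le n^C\big(\kappa e^{2|\phi|}\big)^n&&\text{on }V_n',\label{eq:tailV}\\
|D^rI_n^\pm|&\le j^C\kappa^n&&\text{on }S_j',\text{ if }n\le3j/2.\label{eq:tailS}
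\end{align}
\end{proposition}

\begin{proof}
By~\eqref{eq:Delta} and~\eqref{eq:twosided}, there is a constant $k_0$ such that $|\varepsilon|\le\frac12$ throughout $V_n$, and throughout $S_j$ if $n\le 3j/2$, whenever $w$ has at least $k_0$ blocks. For these words the brackets in~\eqref{eq:Iw} are principal logarithms, by continuity from $\phi=0$. By~\eqref{eq:second}, the arithmetic--geometric mean inequality and~\eqref{eq:cubes}, their total contribution to $I_n$ or $I_n^\pm$ is at most $C|s|^{4n}|s|^{-3n}=C|s|^n$.

At most $n^{k_0}$ words remain. For each probability $p$ in their terms~\eqref{eq:Iw}, the bound~\eqref{eq:twosided} gives $|p|\le n^C|s|^ne^{n|\phi|}$ and $\big|\log|p|\big|\le Cn$. Consider the domain halfway between $V_n'$ and $V_n$, defined with $3L/2$. In the coordinate $\phi$, both margins have width at least $c/n^2$. On this domain the gradient estimate for the harmonic function $\log|p|$ gives $|\frac{d}{d\phi}\log p|\le Cn^3$. Integrating from $0$ gives $|\log p|\le Cn^3$. The same argument, continued along the rectangle halfway between $S_j'$ and $S_j$, whose margins are at least $c/j^2$, gives $|\log^\pm p|\le Cj^3$.

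Since $|s|\le\kappa e^{|\phi|}$, and $n|\phi|\le C$ on $S_j$, both bounds hold for $r=0$ on the intermediate domains. Cauchy's estimate gives them for every $r$ on $V_n'$ and $S_j'$.
\end{proof}

As $\kappa e^{2|\phi|}<\frac12$, the bound~\eqref{eq:tailV} is at most $C(2/3)^n$. So $D^rH_n$ is bounded on $V_n'$ uniformly in $n$, and converges uniformly on the two half-planes
\begin{align}
U\triangleq\{|\im\Omega|>2L\}.\nonumber
\end{align}
The limit of $H_n$ continues the function of Proposition~\ref{prop:disc} from the imaginary axis, and we again call it $H$.

\begin{proposition}\label{prop:jump}
Let $N_j\triangleq p\big({+}(-)^j\big)$. For large $j$ and $n=\lfloor3j/2\rfloor$,
\begin{align}
H_n^+-H_n^-=-2\pi\ii\,N_j\qquad\text{on }S_j.\label{eq:jump}
\end{align}
Moreover, with $c_*=\kappa^2(1+\tau)/\tau^2$, locally uniformly in $x\in\mathbb C$,
\begin{align}
\lim_{j\to\infty}\frac{N_j|_{\phi=x/j}}{j\kappa^j}=c_*\frac{\sin x}{x}.\label{eq:scaling}
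\end{align}
\end{proposition}

\begin{proof}
Let $|w|\le n$ and consider the rectangle $\Omega_j\le\re\Omega\le\Omega_{2j}$, $|\im\Omega|\le2L$. Its left side is in $S_j$ and its other sides are in $V_n$. By the argument principle, $\log^+p(w)-\log^-p(w)$ is $2\pi\ii$ times the number of zeros of $p(w)$ in the rectangle.

Let $m$ be a longest block. All other blocks are at most $(n+1)/2$, so~\eqref{eq:product} holds in a neighborhood of the rectangle. The zeros of $p(w)$ there are those of $\Omega-m-b'-b''$. On the boundary, $|\Omega-m-\tau|\ge\frac12>\tau+2\eta$. By~\eqref{eq:offset} and Rouch\'e's theorem, there is one zero if $m\ge j+1$ and none otherwise. That is, there is one zero exactly when $w$ contains $(-)^j$.

By~\eqref{eq:Hn}, $H_n^+-H_n^-$ is therefore $-2\pi\ii$ times the sum of $p(w)$ over the words of length $n$ that contain $(-)^j$ while their prefix of length $n-1$ does not. Since $j<n<2j$, these are exactly the words ending in ${+}(-)^j$. Their sum is $N_j$.

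For~\eqref{eq:scaling}, apply~\eqref{eq:product} to the blocks $m_1=1$ and $m_2=j+1$, with $i=2$. At $\phi=x/j$ we have $(s/\kappa)^j\to1$, $b_0\to\tau$ and $\mu_1\to(1+\tau)/\tau$.
\end{proof}

\subsection{Excluding differential equations}

Let $\m O$ be the ring of even functions of $\phi$ that are holomorphic near $0$. For $P\in\m O[u_0,\ldots,u_r]$ write $P[f]\triangleq P(f,Df,\ldots,D^rf)$. Increasing $L$ only restricts the domain of $H$, so we may always assume that the coefficients of $P$ are holomorphic and bounded on $|\Omega|>L$.

\begin{proposition}\label{prop:local}
No nonzero $P\in\m O[u_0,\ldots,u_r]$ satisfies $P[H]=0$ on $U$.
\end{proposition}

\begin{proof}
Suppose otherwise, and take $P$ of least total degree. Let $P_i=\partial P/\partial u_i$. By minimality, some $P_i[H]$ is not identically zero. For large $j$ set
\begin{align}
n_1=\lfloor j/2\rfloor,\qquad n_2=\lfloor j-j^{2/3}\rfloor,\qquad n_3=\lfloor3j/2\rfloor,\qquad
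\Lambda_j\triangleq\sum_{i=0}^rP_i[H_{n_1}]\,D^iN_j.\nonumber
\end{align}

\emph{Step 1: $\Lambda_j$ has a nonzero scaling limit.} Fix $i$. Let $T_1=P_i[H_1]$ and $T_n=P_i[H_n]-P_i[H_{n-1}]$ for $n\geq2$. By~\eqref{eq:tailV}, $|T_n|\le C(2/3)^n$ on $V_n'$, and this set contains a disc $|\phi|\le c/n$. The Taylor coefficients of $T_n$ at $0$ thus satisfy $|T_{n,k}|\le C(2/3)^n(n/c)^k$. For all $K\ge1$ and all points of $V_n'$,
\begin{align}
\Big|T_n-\sum_{k<K}T_{n,k}\phi^k\Big|\le C(2/3)^n(Cn|\phi|)^K.\label{eq:remainder}
\end{align}
Indeed, if $|\phi|\le c/(2n)$ we sum the tail of the Taylor series, and otherwise we bound each term on the left separately.

Let $a_{i,k}=\sum_nT_{n,k}$. We use the argument of Watson's uniqueness theorem. If $a_{i,k}=0$ for every $k$, summing~\eqref{eq:remainder} over $n$ gives $|P_i[H]|\le(CK|\phi|)^K$ on $U$ for all $K$. Taking $K$ to be a small multiple of $|\Omega|$ gives $|P_i[H]|\le Ce^{-c|\Omega|}$. A holomorphic function with such a bound in a half-plane vanishes identically. Hence not all the $a_{i,k}$ are zero.

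Let $\nu$ be the least $k$ for which some $a_{i,k}\ne0$. For $|x|\le5$ and large $j$, the point $\phi=x/j$ lies in $V_{n_1}'$, since $\pi/5>\frac12$. Sum~\eqref{eq:remainder} over $n\le n_1$ with $K=\nu+1$. The omitted tails $\sum_{n>n_1}T_{n,k}$ are exponentially small in $j$, so $j^\nu P_i[H_{n_1}]\to a_{i,\nu}x^\nu$. Since $D=x\frac d{dx}$, \eqref{eq:scaling} gives, uniformly on $|x|\le5$,
\begin{align}
\Psi_j(x)\triangleq j^{\nu-1}\kappa^{-j}\Lambda_j|_{\phi=x/j}\ \longrightarrow\ \Psi(x)\triangleq c_*x^\nu\sum_{k\ge0}\Big(\sum_ia_{i,\nu}(2k)^i\Big)\frac{(-1)^kx^{2k}}{(2k+1)!}.\label{eq:Psi}
\end{align}
The inner sum is a nonzero polynomial in $k$. So $\Psi$ is a nonzero entire function.

\emph{Step 2: both branches nearly solve the equation in the gap.} Since $P[H]=0$, the bound~\eqref{eq:tailV} gives, for $n\in\{n_2,n_3\}$,
\begin{align}
|P[H_n]|\le j^C\kappa^n\qquad\text{if }|\im\Omega|=3L\text{ and }\re\Omega\ge j/2.\label{eq:lines}
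\end{align}
The rectangle $|\re\Omega-\Omega_j|\le\frac12j^{2/3}$, $|\im\Omega|\le3L$ lies in $V_{n_2}'$, where $P[H_{n_2}]$ is holomorphic and uniformly bounded. The function $e^{-(\Omega-\Omega_j)^2}P[H_{n_2}]$ is $O(e^{-j^{4/3}/4})$ on its vertical sides, and is controlled by~\eqref{eq:lines} on its horizontal sides. By the maximum principle, $|P[H_{n_2}]|\le j^C\kappa^{n_2}$ on $S_j'$. By~\eqref{eq:tailS}, also
\begin{align}
|P[H_{n_3}^\pm]|\le j^C\kappa^{n_2}\qquad\text{on }S_j'.\nonumber
\end{align}
On the side $\im\Omega=\pm3L$ of $S_j'$, the same function has the better bound $j^C\kappa^{n_3}$, by~\eqref{eq:lines}. The rectangles $S_j'$ are translates of each other. So, seen from the disc $\m D_j\triangleq\{|\Omega-\Omega_j|\le\eta/2\}$, that side has harmonic measure at least some $\omega>0$ independent of $j$. The two-constants theorem now gives, for large $j$,
\begin{align}
|P[H_{n_3}^\pm]|\le j^C\kappa^{(1-\omega)n_2+\omega n_3}\le\kappa^{(1+\omega/3)j}\qquad\text{on }\m D_j.\label{eq:small}
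\end{align}

\emph{Step 3: subtracting the branches.} On $\m D_j$ and for $i\le r$, we have $D^iH_{n_3}^\pm=D^iH_{n_1}+O(j^C\kappa^{j/2})$ by~\eqref{eq:tailS}, and $D^iN_j=O(j\kappa^j)$ by~\eqref{eq:scaling}. Integrating the gradient of $P$ along the segment between the two branches, and using~\eqref{eq:jump}, we get
\begin{align}
P[H_{n_3}^+]-P[H_{n_3}^-]=-2\pi\ii\,\Lambda_j+O\big(j^C\kappa^{3j/2}\big).\nonumber
\end{align}
By~\eqref{eq:small}, $|\Psi_j|\le e^{-cj}$ on the image of $\m D_j$ under $x=\pi j/\Omega$. This image contains a disc of radius $c/j$ around $x_j=\pi j/\Omega_j$. By Cauchy's estimate, $\Psi_j^{(k)}(x_j)\to0$ for each fixed $k$. Since $x_j\to\pi<5$, it follows from~\eqref{eq:Psi} that every derivative of $\Psi$ vanishes at $\pi$. This contradicts Step 1.
\end{proof}

Returning to the variable $\alpha$ gives the main result. It allows more general coefficients than polynomials.

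\begin{theorem}\label{thm:main}
Fix any $0<q<\frac12$, and let $f(\alpha)=\bar H(Y)$. There is no nonzero polynomial $P(u_0,\ldots,u_r)$, with coefficients meromorphic in $\alpha\in\mathbb C$, such that
\begin{align}
P\big(f,f',\ldots,f^{(r)}\big)=0\nonumber
\end{align}
on an open subinterval of $(0,\frac12)$. In particular, $f$ is not differentially algebraic on any such interval.
\end{theorem}

\begin{proof}
Suppose that $P$ exists. Clearing denominators, we may take its coefficients to be entire. By Theorem~\ref{thm:hm} the equation holds on all of $(0,\frac12)$. The function $\alpha=\frac12(1-\sqrt{1+4g/\theta})$ is holomorphic, with nonzero derivative, near each real $g>-\theta/4$. By Proposition~\ref{prop:disc} the equation persists along $0\le g<\kappa^2$, and hence on $U$ for large $L$.

Now $\alpha\in\m O$. Since $g-\kappa^2=\kappa^2\tan^2\phi$, the operator $\frac d{d\alpha}$ equals $\phi^{-2}D$ times a unit of $\m O$. So the derivatives in $\alpha$ are obtained from $H,DH,\ldots,D^rH$ by an invertible triangular substitution over the fraction field of $\m O$. Multiplying the equation by a power of $\phi^2$ gives a contradiction to Proposition~\ref{prop:local}.
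\end{proof}

\section{The High-SNR Expansion and Single-Letter Formulas}

Zuk, Kanter and Domany~\cite{zkd} expanded $\bar H(Y)$ at $\alpha=0$ to eleventh order. They attributed the finite radius of convergence to a singularity at negative $\alpha$, and estimated the radius by extrapolation. We can now locate that singularity.

\begin{theorem}\label{thm:radius}
For every $0<q<\frac12$, the Taylor series of $\bar H(Y)$ at $\alpha=0$ has radius of convergence $\alpha^*$, as given in~\eqref{eq:radius}.
\end{theorem}

\begin{proof}
We have $\theta\alpha^*(1+\alpha^*)=\kappa^2$. Thus $|\alpha|<\alpha^*$ implies $|g|<\kappa^2$, and the radius is at least $\alpha^*$ by Proposition~\ref{prop:disc}. The point $\alpha=-\alpha^*$ corresponds to $g=\kappa^2$. If the radius were larger, $H$ would agree near $\phi=0$ with some $G\in\m O$. Then $P=u_0-G$ would contradict Proposition~\ref{prop:local}.
\end{proof}

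For $q=0.11$ the radius is about $0.00386$. The series converges on all of $[0,\frac12)$ if and only if $q\ge2\sqrt3-3\approx0.464$. At $\alpha=0.01$, the threshold for convergence is $q\approx0.165$, whereas the first eleven orders suggested $q\approx0.1$~\cite{zkd}.

Information theory also accepts as explicit an optimization over auxiliary random variables. By a \emph{single-letter formula} we mean any function definable, with real constants, in the structure $(\mathbb R,+,\cdot,<,\exp)$. This includes every finite nesting of suprema and infima of entropy expressions over distributions on fixed finite alphabets, under polynomial or entropic constraints. It also includes $k$-letter expressions for each fixed $k$. Agarwal~\cite{agarwal} related finite-letter formulas to this structure in the setting of channel capacity.

\begin{corollary}\label{cor:single}
For every $0<q<\frac12$, no single-letter formula equals $\bar H(Y)$ on an open interval of values of $\alpha$.
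\end{corollary}

\begin{proof}
We use the following consequence of Wilkie's theorem~\cite{wilkie}, due to Jones and Wilkie~\cite{jw}. On some subinterval, a definable function is the first coordinate of a smooth solution $(f_1,\ldots,f_k)$ of $k$ equations that are polynomial in $\alpha,f_1,\ldots,f_k$ and their exponentials, and whose Jacobian with respect to $(f_1,\ldots,f_k)$ is nonsingular. Implicit differentiation shows that the field generated over $\mathbb R$ by these $2k+2$ functions is closed under $\frac d{d\alpha}$. It has finite transcendence degree, so $f_1$ is differentially algebraic. Now apply Theorem~\ref{thm:main}.
\end{proof}

\section{Nonsymmetric Markov Chains}\label{sec:nonsym}

Now let $\{X_n\}$ be a stationary binary chain with transition probabilities $q_{01},q_{10}$ and stationary distribution $(\pi_0,\pi_1)$. Assume that $\bP^2$ is strictly positive, and put
\begin{align}
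\theta\triangleq1-q_{01}-q_{10},\qquad\beta\triangleq\pi_0-\pi_1,\qquad v\triangleq1-\beta^2,\qquad\delta\triangleq1-2\alpha,\qquad\gamma_k\triangleq\frac{\theta^k}{1-\theta^k}.\nonumber
\end{align}
Then $|\theta|<1$ and $v>0$. Here we work in the very noisy regime, with the Taylor series
\begin{align}
F\triangleq\log2-\bar H(Y)=\sum_{N}c_N\delta^N.\nonumber
\end{align}
Its first terms were studied in~\cite{ow,pfister,ordentlich}. We identify the order at which each new pole in $\theta$ appears. Write $\log\cosh t=\sum_k\chi_kt^k/k!$. For even $k\geq2$, $|\chi_k|$ is a tangent number, so $\chi_k\ne0$.

\begin{proposition}\label{prop:poles}
Each $c_N$ is a polynomial over $\mathbb Q$ in $\beta$ and the $\gamma_k$ with $k\le N/2$. For even $n\geq2$,
\begin{align}
c_{2n}-\frac{v^nB_n^2}{n(n-1)}\,\gamma_n\in\mathbb Q[\beta,\gamma_1,\ldots,\gamma_{n-1}],\label{eq:pole}
\end{align}
where $B_n\in\mathbb Q[\gamma_1,\ldots,\gamma_{n-1}]$ takes the value $\chi_n$ when $\theta$ is a primitive $n$th root of unity.
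\end{proposition}

\begin{proof}
In the two-sided stationary process, let $\beta+u$ be the conditional mean of $(-1)^{X_0}$ given $Y_{-1},Y_{-2},\ldots$. Then $y=(-1)^{Y_0}$ has conditional probability $\frac12(1+y\delta(\beta+u))$. By Bayes' rule, the next value of $u$ is
\begin{align}
u'=\theta\,\frac{u+y\delta(v-\beta u)}{1+y\delta(\beta+u)}.\nonumber
\end{align}
Let $M_k=\E u^k$. The Taylor series of the binary entropy function gives
\begin{align}
F=\sum_{k=2,4,\ldots}\frac{\delta^k\,\E(\beta+u)^k}{k(k-1)}=\sum_{k\ge0}f_kM_k.\label{eq:F}
\end{align}
Here $f_k=O(\delta^k)$, and its coefficient of $\delta^k$ is $\frac1{k(k-1)}$ for even $k\ge2$ and zero otherwise. Stationarity gives
\begin{align}
M_k=\gamma_k\sum_{l\ge0}G_{kl}M_l\quad(k\ge1),\qquad\text{where}\qquad
\frac12\sum_{y=\pm1}\frac{(u+y\delta(v-\beta u))^k}{(1+y\delta(\beta+u))^{k-1}}=u^k+\sum_lG_{kl}u^l.\label{eq:moments}
\end{align}
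The $G_{kl}$ lie in $\mathbb Z[\beta][[\delta]]$, with $G_{kk}=O(\delta^2)$ and $G_{kl}=O(\delta^{|k-l|})$. For odd $k-l$, the coefficient of $\delta^{|k-l|}$ is zero. For even $k-l$, it is
\begin{align}
\binom kl v^{k-l}\quad\text{if }l<k,\qquad\qquad\binom{l-2}{l-k}=\frac{k(k-1)}{l(l-1)}\binom lk\quad\text{if }l>k.\label{eq:weights}
\end{align}

Iterating~\eqref{eq:moments} writes the series of $F$ as a sum over paths $k_0,k_1,\ldots,k_t=0$ in the nonnegative integers, stopped on reaching $0$. A path has weight $f_{k_0}\prod_{i<t}\gamma_{k_i}G_{k_ik_{i+1}}$, and finitely many paths contribute at each order. A path that reaches a level $\ge n$ has weight $O(\delta^{2n})$. This proves the first claim.

Such a path contributes to $c_{2n}$ only if it uses even levels, increases strictly to $n$ (or starts there), and then decreases strictly. By~\eqref{eq:weights}, the descents contribute $v^nB_n$ and the ascents contribute $B_n/(n(n-1))$, where
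\begin{align}
B_n=1+\sum_{t\geq1}\ \sum_{\substack{n>l_1>\cdots>l_t>0\\ l_i\text{ even}}}\binom n{l_1}\binom{l_1}{l_2}\cdots\binom{l_{t-1}}{l_t}\gamma_{l_1}\cdots\gamma_{l_t}.\nonumber
\end{align}
The visit to $n$ contributes $\gamma_n$, which proves~\eqref{eq:pole}.

Finally, let $\Xi=\sum_{i\ge1}\theta^i\epsilon_i$, with independent fair signs $\epsilon_i$. Its even moments obey $\E\Xi^k=\gamma_k\sum_{l<k,\ l\text{ even}}\binom kl\E\Xi^l$, so $\E\Xi^n=\gamma_nB_n$. Its $k$th cumulant is $\chi_k\gamma_k$. Hence $\gamma_n(B_n-\chi_n)$ equals a polynomial in $\gamma_1,\ldots,\gamma_{n-1}$, as a rational function of $\theta$. At a primitive $n$th root of unity, that polynomial is regular while $\gamma_n$ has a pole. So $B_n=\chi_n$ there.
\end{proof}

\begin{theorem}\label{thm:pde}
Consider a family of such chains, indexed by $\theta$ in an open interval, in which $\beta$ is a rational function of $\theta$. Then $\bar H(Y)$ and all its partial derivatives in $\alpha$ and $\theta$ are algebraically independent over $\mathbb C(\alpha,\theta)$.
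\end{theorem}

\begin{proof}
Write $\partial_{ik}=(\delta\partial_\delta)^i\partial_\theta^k$. By Theorem~\ref{thm:hm}, a dependence gives an identity $P[F]=0$ in $\mathbb C(\theta)[[\delta]]$, where $P$ is a nonzero polynomial in $\theta$, $\delta$ and finitely many $\partial_{ik}F$. Take $P$ of least degree in the latter variables. Then its partial derivatives in these variables, evaluated at $F$, are not all zero. Write them as $e_{ik}(\theta)\delta^\nu+O(\delta^{\nu+1})$, with rational functions $e_{ik}$ that are not all zero.

Let $F_{<N}=\sum_{l<N}c_l\delta^l$. For $N>\nu$, expanding $P[F_{<N}]$ around $F$ gives
\begin{align}
\sum_{i,k}e_{ik}(\theta)\,N^i\,c_N^{(k)}(\theta)=-[\delta^{N+\nu}]\,P[F_{<N}],\label{eq:hurwitz}
\end{align}
because the nonlinear terms are $O(\delta^{2N})$. Let $K$ be the largest $k$ with some $e_{ik}\ne0$. For large $N$, the rational function $\sum_ie_{iK}N^i$ is nonzero and has degree bounded independently of $N$.

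Take $N=2n$, with $n$ a large power of $2$. Among the $n/2$ primitive $n$th roots of unity, choose one that is not a zero of this function or of $v$, and not a pole of $\beta$ or of any $e_{ik}$. By Proposition~\ref{prop:poles}, $c_N$ has a simple pole there, while all earlier coefficients are regular. So the left side of~\eqref{eq:hurwitz} has a pole of order $K+1$ and the right side has none, a contradiction.
\end{proof}

Taking $\beta=0$ gives a complement to Theorem~\ref{thm:main}.

\begin{corollary}\label{cor:sym}
For the symmetric process, $\bar H(Y)$ satisfies no algebraic partial differential equation in $(\alpha,q)$. For every transcendental $\alpha\in(0,\frac12)$, the function $q\mapsto\bar H(Y)$ is not differentially algebraic.
\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:pde} for $\beta=0$ and $-1<\theta<1$. In this case $|u|\le|\theta|$, the $f_k$ and $G_{kl}$ are polynomials in $\delta$, and $\gamma_k=O(\theta^k)$. So~\eqref{eq:F} and~\eqref{eq:moments} show that the Taylor coefficients of $F$ at $\theta=0$ lie in $\mathbb Q[\delta]$.

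An algebraic differential equation at $\delta=\delta_0$ is a linear dependence among finitely many power series in $\theta$ with coefficients in $\mathbb Q(\delta_0)$. It can therefore be chosen with coefficients in $\mathbb Q[\delta_0]$. If $\delta_0$ is transcendental, it remains valid when $\delta_0$ is replaced by the variable $\delta$. This contradicts the first claim.
\end{proof}

\subsection{Example: The $(1,\infty)$-RLL Constraint}

The chain with $q_{01}=q\in(0,1)$ and $q_{10}=1$ never emits two ones in a row. The entropy rate of its noisy version was bounded in~\cite{ordentlich}. Here $\bP^2$ is strictly positive, $\theta=-q$ and $\beta=(1+\theta)/(1-\theta)$.

\begin{corollary}\label{cor:rll}
For this family, $\bar H(Y)$ satisfies no algebraic partial differential equation in $(\alpha,q)$. For every transcendental $q\in(0,1)$, the function $\alpha\mapsto\bar H(Y)$ is not differentially algebraic and has no single-letter formula.
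\end{corollary}

\begin{proof}
The first claim is Theorem~\ref{thm:pde}. Since $c_N\in\mathbb Q(q)$, an equation at a transcendental value of $q$ gives an equation for all $q$, as in Corollary~\ref{cor:sym}. The last claim follows as in Corollary~\ref{cor:single}.
\end{proof}

Theorem~\ref{thm:main} has no exceptional values of $q$. We have not shown that the word ``transcendental'' can be removed from Corollaries~\ref{cor:sym} and~\ref{cor:rll}.

\end{document}
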